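\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\setenumerate{label=(\alph*), font=\normalfont}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbk}{\Bbbk}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Cr}{\operatorname{Cr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
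\newcommand{\SU}{\operatorname{SU}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\rdim}{\operatorname{rdim}}
\newcommand{\cyc}{\operatorname{cyc}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\cha}{\operatorname{char}}

\begin{document}

\title[Representation dimensions in Cremona groups]
{Representation dimensions in Cremona groups over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $c_n(\bbk)$ be the least $N$ such that every finite subgroup of the
Cremona group of rank $n$ over a field $\bbk$ embeds in $\GL_N(\bbk)$.
Duncan, Heath and Urech proved that $c_n(\bbk)\ge 2^n$, and that
$c_n(\bbk)$ is finite for two classes of fields of characteristic $0$.
We prove that it is finite for every field of characteristic $0$,
and is at most a fixed power of $c_n(\bbC)$.
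We also show that its exponential growth rate exceeds $2$:
over every field it is at least $2\cdot 3^{2/13}$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The \emph{Cremona group} $\Cr_n(\bbk)$ of rank $n$ over a field $\bbk$
consists of the $\bbk$-automorphisms of the field $\bbk(x_1,\ldots,x_n)$.
For a finite group $G$, write $\rdim_\bbk(G)$ for the least dimension of a
faithful representation of $G$ over $\bbk$.
Duncan, Heath and Urech \cite{DHU} introduced the invariant
\[
c_n(\bbk)=\sup\{\rdim_\bbk(G) \mid G\subseteq\Cr_n(\bbk)\text{ finite}\},
\]
which compares the finite subgroups of $\Cr_n(\bbk)$ with those of the
general linear groups.

They computed $c_1(\bbk)$ and $c_2(\bbk)$ for all fields, and showed that
$c_n(\bbk)=\infty$ when $n\ge2$ and $\cha(\bbk)>0$.
In characteristic $0$ they proved two results valid in every rank.
First, using work of Prokhorov and Shramov \cite{PS} and Birkar
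\cite{Birkar}, they showed that $c_n(\bbk)$ is finite if $\bbk$ contains
all roots of unity or is finitely generated over $\bbQ$
\cite[Theorem~1.4]{DHU}.
They suggested that neither hypothesis is needed \cite[Remark~9.1]{DHU}.
Second, they used algebraic tori to show that $c_n(\bbk)\ge 2^n$, with
better values for $2\le n\le6$ \cite[Theorem~1.5]{DHU}.
More recently, Haution \cite{Haution} bounded the representation
dimensions of $p$-groups in terms of Chern numbers.
His results give $\rdim_{\bbk(\zeta_p)}(P)\le n\,p^{\lfloor n/(p-1)\rfloor}$
for every finite $p$-subgroup $P$ of $\Cr_n(\bbk)$.

We improve both theorems of \cite{DHU}.
The first holds for all fields of characteristic $0$, with a bound
independent of the field:

\begin{thm} \label{thm:finite}
There is an absolute constant $\kappa$ such that
\[
c_n(\bbk)\le c_n(\bbC)^{\kappa}
\]
for every $n$ and every field $\bbk$ of characteristic $0$.
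Consequently, for an arbitrary field $\bbk$, the number $c_n(\bbk)$ is
finite if and only if $n=1$ or $\cha(\bbk)=0$.
\end{thm}

Thus any upper bound for $\log c_n(\bbC)$ holds, up to an absolute factor,
over all fields of characteristic $0$.
The proof has a geometric half and a group-theoretic half.

\begin{thm} \label{thm:cyclic}
Suppose $\cha(\bbk)=0$.
If a finite cyclic group $C$ acts faithfully on a rationally connected
$\bbk$-variety of dimension $n$, then $\rdim_\bbk(C)\le 10\cdot4^n$.
\end{thm}

Let $\cyc_\bbk(G)$ be the maximum of $\rdim_\bbk(C)$ over the cyclic
subgroups $C$ of a finite group $G$.
The next result uses the classification of finite simple groups.

\begin{thm} \label{thm:descent}
There is an absolute constant $\kappa_0$ such that
\[
\rdim_\bbk(G)\le \cyc_\bbk(G)\cdot\rdim_\bbC(G)^{\kappa_0}
\]
for every finite group $G$ and every field $\bbk$ of characteristic $0$.
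\end{thm}

The lower bound $2^n$ turns out to be too small by an exponential factor:

\begin{thm} \label{thm:lower}
Let $\bbk$ be any field.
\begin{enumerate}
\item For $n\ge2$ we have $c_n(\bbk)\ge 2^{n-1}\,3^{\lfloor (n-1)/7\rfloor}$.
If $\sqrt{-1}\in\bbk$, then $c_n(\bbk)\ge 2^{n}\,3^{\lfloor (n-1)/7\rfloor}$.
\item We have
\[
\liminf_{n\to\infty}c_n(\bbk)^{1/n}\ge
\begin{cases}
2\cdot 3^{2/13}>2.368 & \text{for all $\bbk$,}\\
2\cdot 162^{1/29}>2.383 & \text{if $\sqrt{-2}\in\bbk$.}
\end{cases}
\]
\end{enumerate}
\end{thm}

Part (a) exceeds $2^n$ for every $n\ge8$.
Haution's bound shows that $p$-subgroups of $\Cr_n(\bbC)$ cannot produce a
growth rate above $2$.
Our examples exploit a feature that $p$-groups lack.
The obstruction to making a central extension act is governed by the
\emph{greatest common divisor} of certain character degrees, as in the work
of Karpenko and Merkurjev \cite{KM}.
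The representation dimension is governed by their \emph{minimum}.

We do not claim that the constants in Theorem~\ref{thm:lower} are optimal,
and we do not prove an exponential upper bound for $c_n(\bbk)$.
By Theorem~\ref{thm:finite}, it would be enough to find one over $\bbC$.

The paper is organized as follows.
Standard facts are collected in \S\ref{sec:prelim}.
Theorem~\ref{thm:lower} is proved in \S\ref{sec:conic}, which is
independent of the later sections.
In \S\ref{sec:adjoint} we construct sections of adjoint line bundles, and
in \S\ref{sec:cyclic} we use them to prove Theorem~\ref{thm:cyclic}.
Theorems~\ref{thm:descent} and~\ref{thm:finite} are proved in
\S\ref{sec:fields}.
Appendix~\ref{sec:simple} contains the estimates for simple groups
needed there.

\section{Preliminaries}
\label{sec:prelim}

Our assertions in positive characteristic follow from
\cite[Theorems~1.1 and~1.3]{DHU}, so from now on $\cha(\bbk)=0$.
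Varieties are geometrically integral, and rational connectedness is
understood over the algebraic closure.
A finite group acting on $\bbk(X)$ acts regularly on some smooth projective
model of $X$.
If $X$ is rationally connected, then every field between $\bbk$ and
$\bbk(X)$ is the function field of a rationally connected $\bbk$-variety.
We write $\zeta_m$ for a primitive $m$th root of unity.

\begin{lem} \label{lem:rational}
Let $G$ be a finite group and $F$ a subfield of $\bbC$.
\begin{enumerate}
\item For an irreducible character $\chi$, there is a representation over
$F$ of dimension $[F(\chi):F]\,\chi(1)^2$ whose irreducible constituents
over $\bbC$ are the Galois conjugates of $\chi$ over $F$.
\item A complex representation of dimension $m$ whose character takes values
in $F$ has the same kernel as some representation over $F$ of dimension at
most $m^2$.
\end{enumerate}
\end{lem}

\begin{proof}
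For (a), take the simple factor of $F[G]$ belonging to $\chi$.
For (b), take the sum of the distinct simple factors belonging to the
constituents.
\end{proof}

Now let $X$ be a smooth projective variety over an algebraically closed
field of characteristic $0$.
An \emph{$\mathbb{R}$-ideal} is a formal product of nonzero ideal sheaves
with non-negative real exponents.
Let $A_X(v)$ be the log discrepancy of a divisorial valuation $v$.
An $\mathbb{R}$-ideal $\fa$ is \emph{lc} (resp.\ \emph{klt}) at a point $x$
if $v(\fa)\le A_X(v)$ (resp.\ $v(\fa)<A_X(v)$) for every $v$ whose centre
contains $x$.
If $\fa$ is lc at $x$, then the centres of those $v$ for which equality
holds are its \emph{lc centres through $x$}.
We need four facts.

\begin{enumerate}[label=(S\arabic*)]
\item If $\fa$ is lc at $x$, then each component through $x$ of an
intersection of two lc centres is an lc centre \cite[Theorem~9.1]{Fujino}.

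\item If $\fa\cdot(\mathfrak{p}+\mathfrak{q})^c$ is klt at $x$, then so is
$\fa\cdot\mathfrak{p}^{c-\lambda}\mathfrak{q}^{\lambda}$ for some
$\lambda\in[0,c]$.
This follows from the summation formula for multiplier ideals
\cite{Takagi}, \cite[Corollary~2]{JM}, after increasing the exponents of
$\fa$ slightly to make them rational.

\item When ideals vary in a family of finite type and the exponents are
fixed, log canonical thresholds at $x$ take finitely many values.
Indeed, the parameter space has a finite stratification admitting
simultaneous log resolutions.

\item Let $M$ be a line bundle that is $\bbQ$-linearly equivalent to the sum
of an ample and an effective $\bbQ$-divisor, the latter being $B$.
Let $\fc=\prod\fc_j^{c_j}$, where $\fc_j$ is the base ideal of a linear
subsystem of $|N_jM|$ and $\sum c_jN_j<1$.
If $x\ne y$ are isolated points of the non-klt locus of $\fc$ and lie
outside $B$, then some section of $K_X+M$ vanishes at $x$ but not at $y$.
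This follows from Nadel vanishing \cite[Theorem~9.4.8]{Laz}.
\end{enumerate}

\section{Bounds from Conic Bundles}
\label{sec:conic}

In this section we prove Theorem~\ref{thm:lower}.
If a group has a distinguished central involution $z$, we call a nonzero
representation \emph{odd} when $z$ acts as $-1$.

\begin{defn}
A \emph{$(d,D)$-datum} over $\bbk$ consists of
\begin{enumerate}
\item a finite group $\Gamma$ with a central involution $z$, all of whose
odd complex representations have dimension at least $D$;
\item an action of $\Gamma$, with kernel $\langle z\rangle$, on a purely
transcendental extension $K/\bbk$ of transcendence degree $d\ge1$;
\item a one-dimensional $K$-vector space $\ell$ with an odd semilinear
action of $\Gamma$.
\end{enumerate}
\end{defn}

This is the birational form of the central extension attached to an
invariant line bundle; compare the Amitsur subgroup of \cite{BCDP}.
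Let $Q\subset\GL_2(\bbQ)$ be the group of signed permutation matrices.
It is dihedral of order $8$, and its only odd irreducible representation is
$\bbC^2$.
Its action on $\bbP^1$ and on the generic fibre of $\cO(-1)$ is a
$(1,2)$-datum.

\begin{lem} \label{lem:data}
\leavevmode
\begin{enumerate}
\item A $(d_1,D_1)$-datum and a $(d_2,D_2)$-datum yield a
$(d_1+d_2,D_1D_2)$-datum.
\item If a $(d,D)$-datum exists, then $c_{d+1}(\bbk)\ge D$.
If also $\sqrt{-1}\in\bbk$, then $c_{d+1}(\bbk)\ge 2D$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), let the central product
$(\Gamma_1\times\Gamma_2)/\langle(z_1,z_2)\rangle$ act on the fraction field
of $K_1\otimes_\bbk K_2$ and on the line generated by $\ell_1\otimes\ell_2$.
Its odd irreducible representations are the tensor products of odd
irreducible representations of the two factors.

For (b), let $w$ be a basis of $\ell$.
The group $\Gamma$ acts faithfully on the fraction field $K(w)$ of the
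symmetric algebra of $\ell$, so it embeds in $\Cr_{d+1}(\bbk)$.
Every faithful representation has an odd constituent, which gives the first
bound.
By Hilbert's Theorem~90 for $\Gamma/\langle z\rangle$, there is
$f\in K^\times$ such that $fw^2$ is invariant.
If $\sqrt{-1}\in\bbk$, then the $K$-automorphisms $w\mapsto\sqrt{-1}\,w$ and
$w\mapsto 1/(fw)$ commute with $\Gamma$.
They generate a copy of $Q$ meeting $\Gamma$ in $\langle z\rangle$.
So the central product of $\Gamma$ and $Q$ embeds in $\Cr_{d+1}(\bbk)$.
\end{proof}

The main step changes the central extension at the cost of one dimension.
Geometrically, we take a conic bundle over the quotient variety that splits
a given Brauer class and whose pullback is birationally trivial.

\begin{defn}
A finite group $H$ is \emph{$m$-admissible} over $\bbk$ if it has a central
extension $\widetilde H$ by a group $\langle z'\rangle$ of order $2$ with
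the following two properties:
every odd complex representation has dimension at least $m$, and
some odd representation over $\bbk$ has dimension congruent to $2$
modulo $4$.
\end{defn}

\begin{prop} \label{prop:twist}
Let $(\Gamma,z,K,\ell)$ be a datum of transcendence degree $d$.
Let $\Delta$ be a normal subgroup containing $z$ such that $H=\Gamma/\Delta$
is $m$-admissible.
Suppose that every odd irreducible representation of $\Delta$ has dimension
at least $D$ and extends to its stabilizer in $\Gamma$.
Then there is a $(d+1,mD)$-datum.
\end{prop}

\begin{proof}
The group $H$ acts faithfully on $K_0=K^\Delta$.
Odd semilinear representations of $\widetilde H$ over $K_0$ are modules over
the crossed product of $K_0$ and $H$ formed with the $\{\pm1\}$-valued
cocycle of $\widetilde H$.
This is a central simple algebra over $K_0^H$ of period at most $2$, so its
index is a power of $2$.
The index equals the $K_0$-dimension of the simple module.
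It therefore divides $\dim_{K_0}(K_0\otimes_\bbk U)$ for every odd
representation $U$ over $\bbk$.
Hence the index is $1$ or $2$, and $\widetilde H$ has an odd semilinear
representation $W$ of dimension $2$ over $K_0$.

Let $u,v$ be a basis of $W$.
The fibre product $P=\Gamma\times_H\widetilde H$ acts semilinearly on
$K\otimes_{K_0}W$, and thus on the field $K(u,v)$.
Here $z$ acts trivially, while $z'$ fixes $K$ and changes the signs of $u$
and $v$.
The subfield $K'=K(u/v)$ and the line $K'u$ are $P$-stable.
Put
\[
\Gamma'=P/\langle zz'\rangle,\qquad \ell'=\ell\otimes_K K'u .
\]
The field $K'$ is purely transcendental of degree $d+1$ over $\bbk$.
The kernel of the action of $\Gamma'$ on $K'$ is generated by the common
image of $z$ and $z'$, and this element acts as $-1$ on $\ell'$.

Let $\rho$ be an odd irreducible representation of $\Gamma'$, viewed as a
representation of $P$.
Choose an irreducible constituent $\theta$ of its restriction to the normal
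subgroup $\Delta$; it is odd.
Let $\widetilde H_\theta$ be the stabilizer of $\theta$ in
$P/\Delta=\widetilde H$.
By hypothesis, $\theta$ has an extension $\hat\theta$ to its stabilizer in
$P$ on which $z'$ acts trivially.
By the theorems of Clifford and Gallagher \cite[6.11, 6.17]{Isaacs},
$\rho$ is induced from $\hat\theta\otimes\tau$ for a representation $\tau$
of $\widetilde H_\theta$, which must be odd.
Therefore
\[
\dim\rho=\dim\theta\cdot\dim\Ind_{\widetilde H_\theta}^{\widetilde H}\tau
\ge Dm. \qedhere
\]
\end{proof}

Regard $A_5$ as the rotation group of the icosahedron.
It permutes the six diagonals joining opposite vertices, and so acts on the
subspace $E\subset\bbF_2^6$ of vectors of even weight.

\begin{lem} \label{lem:admissible}
\leavevmode
\begin{enumerate}
\item The group $E\rtimes A_5$ is $6$-admissible over $\bbQ$.
\item The group $S_5$ is $4$-admissible over $\bbQ(\sqrt{-2})$.
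\end{enumerate}
\end{lem}

\begin{proof}
(a) A \emph{selection} is a choice of one vertex on each diagonal.
Let $\Sigma$ be the set of selections modulo the antipodal map.
It is an affine space under $\bbF_2^6/\langle(1,\ldots,1)\rangle$, whose
dual is $E$, and $A_5$ acts on it by affine maps.
Let $\widetilde E$ be the group of affine functions $\Sigma\to\bbF_2$, and
let $z'$ be the constant function $1$.
Then $\widetilde H=\widetilde E\rtimes A_5$ is a central extension of
$E\rtimes A_5$ by $\langle z'\rangle$.
The odd characters of $\widetilde E$ are the characters
$f\mapsto(-1)^{f(s)}$ with $s\in\Sigma$.

An involution in $A_5$ reverses two of the diagonals, so it fixes no
selection.
If it fixes a point of $\Sigma$, it must exchange the two corresponding
selections.
The three involutions of a Klein four-group cannot all do this, since their
product is $1$.
The subgroups of index less than $6$ in $A_5$ are $A_5$ and the copies of
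$A_4$, and these contain Klein four-groups.
So every orbit in $\Sigma$ has at least $6$ elements, and every odd
representation of $\widetilde H$ has dimension at least $6$.

A vertex and its five neighbours form a selection.
Its class $s$ is fixed by the stabilizer $D_{10}$ of the diagonal through
that vertex.
The character belonging to $s$ extends to a $\{\pm1\}$-valued character of
$\widetilde E\rtimes D_{10}$.
Inducing it gives an odd representation of dimension $6$ over $\bbQ$.

(b) Take Schur's double cover in which transpositions lift to involutions.
Its odd irreducible representations have dimensions $4,4,4,6,6$
\cite{Schur}.
The preimage of $S_4$ is $\GL_2(\bbF_3)$, which has a faithful
two-dimensional representation over $\bbQ(\sqrt{-2})$.
Inducing it gives an odd representation of dimension $10$.
\end{proof}

\begin{lem} \label{lem:384}
There is a $(7,384)$-datum over every field of characteristic $0$.
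\end{lem}

\begin{proof}
Let $\widehat Q\subset\GL_2(\mathbb{R})$ be generated by $Q$ and the
rotation through $\pi/4$.
Then $Q$ has index $2$ in $\widehat Q$, and each element outside $Q$ is a
rational matrix divided by $\sqrt2$.
Consider the operators $g_1\otimes\cdots\otimes g_6$, where
$g_i\in\widehat Q$ and an even number of the $g_i$ lie outside $Q$.
They have rational entries.
Let $\Gamma\subset\GL((\bbQ^2)^{\otimes6})$ be generated by these operators
and by $A_5$, which permutes the factors as it permutes the diagonals.
It acts on the Segre variety $(\bbP^1)^6$ with kernel $\{\pm1\}$.
Together with the generic fibre of $\cO(-1)$, this is a datum of
transcendence degree $6$.

The operators with all $g_i\in Q$ form a normal subgroup $\Delta$ with
$\Gamma/\Delta\cong E\rtimes A_5$.
As $\Delta$ is the central product of six copies of $Q$, its only odd
irreducible representation is $(\bbC^2)^{\otimes6}$.
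This extends to $\Gamma$ by construction.
Apply Proposition~\ref{prop:twist} with $D=64$ and $m=6$.
\end{proof}

\begin{lem} \label{lem:wreath}
Suppose $S_t$ has an $m$-admissible subgroup $H$.
Then a $(d,D)$-datum yields a $(td+1,mD^t)$-datum.
\end{lem}

\begin{proof}
Take the product of $t$ copies of the datum as in Lemma~\ref{lem:data}(a),
and call its group $\Delta$.
Permuting the copies extends it to a datum with group $\Delta\rtimes H$.
An odd irreducible representation $\theta_1\otimes\cdots\otimes\theta_t$ of
$\Delta$ has dimension at least $D^t$.
It extends to its stabilizer by permuting isomorphic tensor factors.
So Proposition~\ref{prop:twist} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Write $n-1=7a+b$ with $0\le b<7$.
The product of $a$ copies of the $(7,384)$-datum and $b$ copies of the
$(1,2)$-datum is an $(n-1,2^{n-1}3^a)$-datum.
Lemma~\ref{lem:data}(b) now gives (a).

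In the same way, any $(d,D)$-datum gives
$\liminf c_n(\bbk)^{1/n}\ge D^{1/d}$.
Start from $(d,D)=(7,384)$ and apply Lemma~\ref{lem:wreath} repeatedly.
Each step multiplies both $d+\frac1{t-1}$ and $\log D+\frac{\log m}{t-1}$
by $t$.
Hence $D^{1/d}$ tends to $(384^{t-1}m)^{1/(7t-6)}$.
Since $E\rtimes A_5\subset C_2\wr S_6\subset S_{12}$, we may always take
$(t,m)=(12,6)$, and the limit is $2\cdot3^{2/13}$.
If $\sqrt{-2}\in\bbk$, we may take $(t,m)=(5,4)$, and the limit is
$2\cdot162^{1/29}$.
\end{proof}

\section{Adjoint Linear Systems}
\label{sec:adjoint}

Let $X$ be a smooth projective $\bbk$-variety of dimension $n\ge1$ with a
faithful action of a finite group $G$.
Call a field $\bbk\subseteq F\subseteq\bbk(X)$ \emph{small} if it is
$G$-stable and has transcendence degree less than $n$.
Write $G_F$ for the kernel of the action on $F$.
Let $M$ be a $G$-linearized line bundle and put $V=H^0(X,M)$.
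We denote by $FV$ the $F$-span of $V$ in the generic fibre of $M$.

\begin{prop} \label{prop:adjoint}
Suppose that $\dim_F FV>4^n$ for every small field $F$.
Then there is a small field $F$ such that $G_F$ acts faithfully on
$H^0(X,K_X+M)$.
\end{prop}

We cut down lc centres to a point, keeping track of the cost as Helmke does
in \cite{Helmke}.
To make every centre a fibre of a $G$-equivariant map, we use a variant of
the basis type divisors of Fujita and Odaka \cite{FO}.
The use of a basis adapted to two valuations comes from Abban and Zhuang
\cite{AZ}, and the passage to a unique minimal centre is modelled on
\cite{Zhuang}.

Assume the hypothesis of the proposition for the rest of this section.
The field $F$ generated by the ratios of elements of $V$ is $G$-stable and
has $\dim_F FV\le1$.
So it is not small, and $M$ is big.
Write $M$, over $\bbk$, as the sum of an ample $\bbQ$-divisor and an
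effective $\bbQ$-divisor $B$.

Fix an algebraically closed field $\Omega\supset\bbk(X)$ of infinite
transcendence degree over $\bbk$; we work on $X_\Omega$.
Let $x\in X(\Omega)$ be the tautological generic point, so that
$\bbk(x)=\bbk(X)$, and let $\fm$ be its ideal.
A \emph{fibre} is a subvariety $Z\subseteq X_\Omega$ that is defined over a
$G$-stable field $\bbk\subseteq F\subseteq\bbk(x)$ and has $x$ as a generic
point over $F$.

Let $Z$ be a fibre of positive dimension.
Then $F$ is small and $Z$ is smooth at $x$.
The image $V_Z$ of $V\otimes\Omega$ in $H^0(Z,M)$ has dimension
$e=\dim_FFV>4^n$.
Choose $N\ge1$ such that $I_Z\otimes M^N$ is globally generated outside $B$.
Let $\cB_Z$ be the family of $\mathbb{R}$-ideals
\[
\fb=\bigl((s_1\cdots s_e)^N+I_Z\bigr)^{1/(Ne)},
\]
where $s_1,\ldots,s_e\in V\otimes\Omega$ map to a basis of $V_Z$.
Finally, put
\[
\mu=\log_2(4^n+1)-n>n .
\]

\begin{lem} \label{lem:basis}
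\leavevmode
\begin{enumerate}
\item Any two divisorial valuations attain their maxima on $\cB_Z$ at a
common member.
\item Some member has $s_1\cdots s_e\in\fm^q+I_Z$ for an integer $q\ge e\mu$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The number $\phi_v(s)=\min(v(s),v(I_Z))$ depends only on the image of
$s$ in $V_Z$, and it defines a filtration of $V_Z$.
We have
\[
Ne\cdot v(\fb)=\min\Bigl(N\sum\nolimits_j\phi_v(s_j),\ v(I_Z)\Bigr).
\]
This is largest for a basis adapted to the filtration.
Any two filtrations of a finite-dimensional vector space have a common
adapted basis.

(b) Take local coordinates on $Z$ at $x$, and a basis of $V_Z$ whose lowest
monomials, for an order refining the degree, are distinct.
Let $q_j$ be their degrees and $q=\sum q_j$.
The sum of $2^{-\deg}$ over all monomials is $2^{\dim Z}$.
By convexity, $e\,2^{-q/e}\le\sum_j2^{-q_j}\le2^n$, so $q/e\ge\mu$.
\end{proof}

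Consider a family $\cA=\cB_{Z_0}^{c_0}\cdots\cB_{Z_i}^{c_i}$ in which the
factors vary independently.
It inherits property (a).
Say that $\cA$ is lc at a point if all its members are.
In that case its lc centres through the point are, by definition, those of
its members.
By (a), any two of them are lc centres of a single member.
So by (S1), if there are any, then there is a smallest one.

\begin{proof}[Proof of Proposition~\ref{prop:adjoint}]
Fix $\gamma>0$ with $n(1+\gamma)<\mu$.
We construct fibres $X_\Omega=Z_0\supsetneq Z_1\supsetneq\cdots$, with fields
$\bbk=F_0\subseteq F_1\subseteq\cdots$, and families $\cA_i$ that are lc at
$x$.
The family $\cA_0$ consists of the unit ideal.
For $i\ge1$, the smallest lc centre of $\cA_i$ through $x$ will be $Z_i$.
Let $b_i\ge0$ be the largest number such that $\cA_i\fm^{b_i}$ is lc at $x$;
thus $b_0=n$.

Suppose that $Z=Z_i$ has positive dimension.
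For a small $\varepsilon>0$, put
\[
\cA_{i+1}=\cA_i^{1-\varepsilon}\,\cB_Z^{t_i},
\]
where $t_i$ is as large as possible subject to this family being lc at $x$.
Every member of $\cA_i^{1-\varepsilon}$ is klt at $x$.
By (S3) and Lemma~\ref{lem:basis}(b), the number $t_i$ is positive and
finite, and is computed by a valuation that is positive on some member of
$\cB_Z$.
The centre of this valuation lies in $Z\cap\{s_1\cdots s_e=0\}$.
Hence the smallest lc centre $Z_{i+1}$ through $x$ exists and is properly
contained in $Z$.

\smallskip
\noindent\textbf{Step 1: if $\varepsilon$ is small enough, then}
\begin{equation} \label{eq:cost}
t_i\mu+b_{i+1}\le b_i+\gamma .
\end{equation}
Take $\fb$ and $q$ as in Lemma~\ref{lem:basis}(b).
For $i=0$ the inequality follows by applying $\operatorname{ord}_x$ to
$\fb^{t_0}\fm^{b_1}$.
Let $i\ge1$.
By Lemma~\ref{lem:basis}(a), there are a member $\fa\in\cA_i$ and valuations
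$v,w$, where $v(\fm)=1$ and $w$ has centre $Z$, such that
\[
A_X(v)=v(\fa)+b_i,\qquad A_X(w)=w(\fa).
\]
These choices do not depend on $\varepsilon$.

Suppose \eqref{eq:cost} fails.
Multiplying $(t_i,b_{i+1})$ by a factor less than $1$, we obtain $(t,b)$
with $t\mu+b=b_i+\gamma$ such that $\fa^{1-\varepsilon}\fm^b\fb^t$ is klt at
$x$.
Then $\fa^{1-\varepsilon}\fm^b(\fm^{Nq}+I_Z)^{t/(Ne)}$ is klt at $x$ as
well.
By (S2), so is
\[
\fa^{1-\varepsilon}\,\fm^{\,b+tq/e-Nq\lambda}\,I_Z^{\lambda}
\]
for some $\lambda\in[0,t/(Ne)]$.
The exponent of $\fm$ is at least $b_i+\gamma-Nq\lambda$.
Applying $w$ and $v$ gives
\[
\lambda\,w(I_Z)<\varepsilon A_X(w),\qquad
\gamma<Nq\lambda+\varepsilon v(\fa).
\]
Since $w(I_Z)>0$, these are incompatible for small $\varepsilon$.

\smallskip
\noindent\textbf{Step 2: $Z_{i+1}$ is a fibre.}
Suppose $\sigma\in\Aut(\Omega/\bbk)$ and $g\in G$ satisfy $\sigma x=gx$.
Then $g^{-1}\sigma$ preserves $x$ and $V\otimes\Omega$.
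By induction it preserves each $\cA_j$ and $Z_j$ with $j\le i+1$.
Thus $\sigma Z_{i+1}=gZ_{i+1}$.
Taking $g=1$, we see that the field of definition of $Z_{i+1}$ over $\bbk$
lies in $\bbk(x)$.
This field is $G$-stable, because $gZ_{i+1}$ and $Z_{i+1}$ have the same
field of definition.
Let $F_{i+1}$ be its compositum with $F_i$.

Let $y$ be a generic point of $Z_{i+1}$ over $\bbk(x)$.
It lies on $Z_i$ and specializes to $x$, so it is generic on $Z_i$ over
$F_i$.
Hence $y=\sigma x$ for some $\sigma\in\Aut(\Omega/F_i)$.
As $Z_0,\ldots,Z_i$ are defined over $F_i$, the automorphism $\sigma$
preserves $\cA_{i+1}$.
So $\cA_{i+1}$ is lc at $y$, with smallest lc centre $\sigma Z_{i+1}$.
But $Z_{i+1}$ is also an lc centre through $y$, and it has the same
dimension.
Therefore $\sigma Z_{i+1}=Z_{i+1}$, and $\sigma$ fixes $F_{i+1}$ pointwise.
It follows that $x=\sigma^{-1}y$ is generic on $Z_{i+1}$ over $F_{i+1}$.

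\smallskip
\noindent\textbf{Step 3: separating points.}
The construction ends with $Z_r=\{x\}$ for some $r\le n$.
By \eqref{eq:cost},
\[
\sum\nolimits_i t_i\le n(1+\gamma)/\mu<1 .
\]
The field $F=F_{r-1}$ is small.
Let $1\ne g\in G_F$ and put $y=gx\ne x$.
Then $y=\sigma x$ for some $\sigma\in\Aut(\Omega/F)$, and $\sigma$ preserves
$\cA_r$.
So $\cA_r$ is lc at both points, and by Lemma~\ref{lem:basis}(a) some member
$\fa$ has both $\{x\}$ and $\{y\}$ as lc centres.
For $0<\varepsilon\ll\eta\ll1$, the points $x$ and $y$ are isolated in the
non-klt locus of $\fa^{1-\varepsilon}(\fm_x\fm_y)^\eta$.

Both points are generic over $\bbk$, so they lie outside $B$ and outside the
base locus of $V$.
Near $x$ and $y$, each ideal $(s_1\cdots s_e)^N+I_Z$ thus agrees with the
base ideal of a subsystem of $|NeM|$.
Likewise $\fm_x\fm_y$ agrees there with the base ideal of a subsystem of a
fixed multiple of $M$.
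As $\sum t_i<1$ and $\eta$ is small, (S4) gives a section of $K_X+M$ over
$\Omega$ that vanishes at $x$ but not at $gx$.
Hence $g$ acts non-trivially on $H^0(X,K_X+M)$.
\end{proof}

\section{Cyclic Groups}
\label{sec:cyclic}

Throughout this section, $C$ is a finite cyclic group acting faithfully on a
smooth projective rationally connected $\bbk$-variety $X$ of dimension $n$.
We first treat groups of squarefree order, using the classical fact that
adjunction terminates on $X$.

\begin{prop} \label{prop:squarefree}
If $|C|$ is squarefree, then $\rdim_\bbk(C)\le2\cdot4^n$.
\end{prop}

\begin{proof}
Put $f(n)=2\cdot4^n$, so that $f(n)=4^n+2f(n-1)$.
We use induction on $n$, the case $n=0$ being trivial.
Thus $\rdim_\bbk(C/C_F)\le f(n-1)$ for every small field $F$.
Suppose that $\rdim_\bbk(C)>f(n)$.

For a linearized line bundle $M$, let $C_M$ be the kernel of the action on
$V=H^0(X,M)$.
Call $M$ \emph{good} if $\rdim_\bbk(C_M)\le f(n-1)$.
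We claim that if $M$ is good, then so is $K_X+M$.

Let $F$ be small.
The group $C'=C_F/(C_F\cap C_M)$ acts faithfully and $F$-linearly on $FV$.
Since $\bbk$ is algebraically closed in $F$, cyclotomic polynomials factor in
the same way over both fields.
Hence $\dim_FFV\ge\rdim_F(C')=\rdim_\bbk(C')$.
As $|C|$ is squarefree,
\[
C\cong C'\times(C/C_F)\times(C_F\cap C_M),
\]
and so $\rdim_\bbk(C')>f(n)-2f(n-1)=4^n$.
Proposition~\ref{prop:adjoint} now provides a small field $F$ such that
$C_{K_X+M}$ embeds in $C/C_F$.
This proves the claim.

A very ample linearized bundle $M$ is good, so $jK_X+M$ is good for all
$j\ge0$.
However, $X_{\overline\bbk}$ is covered by a family of rational curves on
which $K_X$ has negative degree.
Thus $H^0(X,jK_X+M)=0$ for large $j$, and the kernel of the action on this
space is all of $C$.
This is a contradiction.
\end{proof}

Prime powers are handled by the next lemma.
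It is due to Haution \cite{Haution}, who obtains a slightly stronger
statement from essential dimension.
We include a direct proof of the form we need.

\begin{lem} \label{lem:wild}
If $|C|=p^a$ and $n\ge1$, then
\[
[\bbk(\zeta_{2p},\zeta_{p^a}):\bbk(\zeta_{2p})]\le
n\,p^{\lfloor n/(p-1)\rfloor}.
\]
\end{lem}

\begin{proof}
We may assume that $\zeta_{2p}\in\bbk$ and $\zeta=\zeta_{p^a}\notin\bbk$.
Then $\bbk\cap\bbQ(\zeta)=\bbQ(\zeta_{p^s})$ for some $s$.
The fields between it and $\bbQ(\zeta)$ are the $\bbQ(\zeta_{p^b})$ with
$s\le b\le a$.
Let $\Theta=\operatorname{Gal}(\bbk(\zeta)/\bbk)$ and let $g$ generate $C$.

For a multiset $w$ of $n$ roots of unity, let $X_w\subset X_{\overline\bbk}$
be the locus of fixed points at which $g$ has tangent eigenvalues $w$.
Since $H^i(X,\cO_X)=0$ for $i>0$, the Lefschetz formula \cite{Donovan} reads
\[
1=\sum_w c_w,\qquad
c_w=\chi\Bigl(X_w,\ \prod\nolimits_j(1-\xi_jL_j)^{-1}\Bigr).
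\]
Here the $L_j$ are the formal $K$-theoretic roots of the conormal bundle,
and the $\xi_j\ne1$ are the corresponding eigenvalues.
Expand
\[
(1-\xi L)^{-1}=\sum_{h\ge0}\xi^h(1-\xi)^{-h-1}(L-1)^h .
\]
Terms of total degree greater than $\dim X_w$ in the $L_j-1$ vanish, and each
$1-\xi_j$ divides $1-\zeta_p$.
Hence $(1-\zeta_p)^nc_w\in\bbZ[\zeta]$.

We have $c_{\sigma w}=\sigma(c_w)$ for $\sigma\in\Theta$.
If $X_w\ne\emptyset$, then $w$ contains a primitive $p^a$th root of unity,
because the tangent representation is faithful.
So the stabilizer of $w$ in $\Theta$ has order at most $n$.
Its fixed field in $\bbQ(\zeta)$ is $\bbQ(\zeta_{p^b})$, where
$p^{b-s}\ge|\Theta|/n$.
The sum of $(1-\zeta_p)^nc_w$ over the orbit of $w$ is the trace of an
element of $\bbZ[\zeta_{p^b}]$ to $\bbQ(\zeta_{p^s})$, and is therefore
divisible by $p^{b-s}$.
Summing over the orbits, we find that $(1-\zeta_p)^n$ is divisible by a
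power of $p$ that is at least $|\Theta|/n$.
Such a power is at most $p^{\lfloor n/(p-1)\rfloor}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cyclic}]
Let $p^a>1$ be the order of a Sylow subgroup of $C$.
If $p\le n+1$, then Lemma~\ref{lem:wild} shows that this subgroup has
representation dimension $[\bbk(\zeta_{p^a}):\bbk]\le2n\cdot n2^n$.
There are at most $n$ such primes, so together they contribute at most
$2n^32^n\le8\cdot4^n$.

If $p>n+1$, then $[\bbk(\zeta_{p^a}):\bbk(\zeta_p)]$ is a power of $p$ not
exceeding $n$, so it is $1$.
Let $C'$ be the product of these Sylow subgroups, and let $C''$ be its
largest subgroup of squarefree order.
A minimal faithful representation of $C''$ is a sum of irreducible
representations $\bbk(\zeta_m)$, where the integers $m$ have least common
multiple $|C''|$.
Replace each $m$ by the largest divisor of $|C'|$ with the same prime
factors.
This does not change the field $\bbk(\zeta_m)$, and it produces a faithful
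representation of $C'$.
So $\rdim_\bbk(C')\le2\cdot4^n$ by Proposition~\ref{prop:squarefree}.
\end{proof}

\section{Arbitrary Fields}
\label{sec:fields}

To prove Theorem~\ref{thm:descent}, we replace a complex representation by
several representations, each of which involves the roots of unity of only
one prime.

Fix a prime $p$.
Let $\mu_{p^\infty}\subset\bbC^\times$ be the group of roots of unity of
$p$-power order, and put $L=\bbQ(\mu_{p^\infty})$.
For a finite group $G$, the group $H^2(G,\mu_{p^\infty})$ is the $p$-primary
part of $H^2(G,\bbC^\times)$.
Given $\alpha\in H^2(G,\bbC^\times)$, let $\delta(G,\alpha)$ be the least
dimension of a projective representation over $L$ whose cocycle takes values
in $\mu_{p^\infty}$ and represents the $p$-part $\alpha_p$.
Inflation does not increase $\delta$.
For a subgroup $H$, tensor products, induction and tensor induction
\cite{Kovacs} give
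\begin{equation} \label{eq:delta}
\begin{gathered}
\delta(G,\alpha+\alpha')\le\delta(G,\alpha)\,\delta(G,\alpha'),\qquad
\delta(G,\alpha)\le[G:H]\,\delta(H,\alpha|_H),\\
\delta(G,\operatorname{cor}_H^G\beta)\le\delta(H,\beta)^{[G:H]} .
\end{gathered}
\end{equation}
Let $\kappa_1\ge6$ be the absolute constant of Lemma~\ref{lem:simple}.

\begin{prop} \label{prop:projective}
If $\alpha$ is the class of a complex projective representation of $G$ of
dimension $d$, then $\delta(G,\alpha)\le d^{\kappa_1}$.
\end{prop}

\begin{proof}
We use induction on $d$; for $d=1$ the class is trivial.
We may assume that $G$ is an irreducible subgroup of $\PGL_d(\bbC)$.
By the first two inequalities in \eqref{eq:delta}, we may also assume that
the representation is primitive and is not a tensor product of smaller
projective representations.
By Clifford theory, a minimal normal subgroup $S$ then acts irreducibly.

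Suppose that $S$ is elementary abelian.
Then $|S|=d^2$, and $S$ is its own centralizer in $\PGL_d(\bbC)$.
The order of $\alpha$ divides $d$, so $\alpha_p=0$ unless $S$ is a
$p$-group, which we now assume.
In a suitable basis, the elements of $S$ lift to tensor products of the
matrices $R^iT^j$.
Here $R$ is a cyclic permutation matrix of size $p$ and
$T=\operatorname{diag}(1,\zeta_p,\ldots,\zeta_p^{p-1})$.
These lifts have order dividing $2p$ and form a basis of $M_d(L)$.
Conjugation by $G$ permutes them up to $2p$th roots of unity, which lie in
$L$.
Hence $G\subseteq\PGL_d(L)$.

Let $\widetilde G$ be the preimage of $G$ in $\SL_d(\bbC)$, and let $\chi$ be
its tautological character.
An automorphism of $\bbC/L$ multiplies each element of $\widetilde G$ by a
scalar, and it fixes the scalar matrices in $\widetilde G$.
It therefore multiplies $\chi$ by a linear character of $G$.
Now $G/S$ acts faithfully and irreducibly on the $\bbF_p$-vector space $S$.
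By Aschbacher and Guralnick \cite[Theorem~3]{AG}, the abelianization of such
a group has order less than $|S|$.
So $G$ has at most $d^4$ linear characters, and $[L(\chi):L]\le d^4$.
Lemma~\ref{lem:rational}(a) gives $\delta(G,\alpha)\le d^6$.

Otherwise $S=T_1\times\cdots\times T_t$, where the $T_i$ are non-abelian
simple groups permuted transitively by $G$.
Correspondingly $M_d(\bbC)=M_e(\bbC)^{\otimes t}$ with $d=e^t$, and $G$
permutes the factors.
The normalizer $H$ of $T_1$ acts on the first factor through its image
$\overline H$ in $\Aut(T_1)$.
Let $\beta$ be the class of this projective representation of $\overline H$.
The given representation is tensor induced from $H$, so $\alpha$ is the
corestriction of the inflation of $\beta$.
By \eqref{eq:delta} and Lemma~\ref{lem:simple},
\[
\delta(G,\alpha)\le\bigl(|\Out(T_1)|\,\delta(T_1,\beta|_{T_1})\bigr)^t
\le e^{\kappa_1t}=d^{\kappa_1}. \qedhere
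\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:descent}]
Write a minimal faithful complex representation as
$\bigoplus_i\Ind_{H_i}^G\varphi_i$, with each $\varphi_i$ irreducible and
primitive.
Inducing faithful $\bbk$-representations of the groups $\varphi_i(H_i)$ gives
a faithful $\bbk$-representation of $G$.
Moreover, $\cyc_\bbk$ does not increase on passing to subgroups or quotients.
So it suffices to treat a primitive subgroup $G\subset\GL_d(\bbC)$, and to
show that $\rdim_\bbk(G)\le\cyc_\bbk(G)\,d^{\kappa_0}$ for an absolute
constant $\kappa_0\ge1$.
This is clear for $d=1$, so let $d\ge2$.

Let $Z$ be the group of scalars in $G$, and put $\overline G=G/Z$.
By primitivity, every abelian normal subgroup of $G$ lies in $Z$.

\smallskip
\noindent\textbf{The quotient $\overline G$.}
Let $S$ be the product of the abelian minimal normal subgroups of
$\overline G$.
The commutator pairing $S\times S\to Z$ is non-degenerate, since the preimage
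of its radical is abelian and normal.
Hence $|S|\le d^2$.
The $\bbQ$-span of the preimage of $S$ in $\SL_d(\bbC)$ thus has dimension at
most $d^3$.
The group $\overline G$ acts on it by conjugation, and $S$ acts faithfully.

Let $T_1,\ldots,T_t$ be the simple factors of the non-abelian minimal normal
subgroups of $\overline G$.
On their product, the given projective representation is a multiple of a
tensor product of non-trivial irreducible projective representations of the
$T_i$.
In particular $2^t\le d$, and $\rdim_\bbQ(\Aut(T_i))\le d^{\kappa_1}$ by
Lemma~\ref{lem:simple}.
Pull back a minimal faithful rational representation of $\Aut(T_i)$ to the
normalizer of $T_i$, which has index at most $t$, and induce it to
$\overline G$.
The sum of all the representations constructed so far is non-trivial on every
minimal normal subgroup.
Therefore
\[
\rdim_\bbQ(\overline G)\le d^3+t^2d^{\kappa_1}\le d^3+d^{\kappa_1+2}.
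\]

\smallskip
\noindent\textbf{Primes not dividing $d$.}
The cyclic group $\det(G)$ has a faithful $\bbk$-representation of dimension
at most $\cyc_\bbk(G)$.
Its pullback to $G$ is faithful on the Sylow $p$-subgroup of $Z$ for every
$p\nmid d$.

\smallskip
\noindent\textbf{Primes dividing $d$.}
Let $p\mid d$, and let $\lambda_p$ be the $p$-part of the tautological
character $\lambda$ of $Z$.
If $c$ is a $Z$-valued cocycle defining the extension $G$, then the
projective representation of $\overline G$ has class
$\alpha=[\lambda\circ c]$, and $\alpha_p=[\lambda_p\circ c]$.
So Proposition~\ref{prop:projective} gives a linear representation of $G$
over $\bbQ(\mu_{p^\infty})$, of dimension at most $d^{\kappa_1}$, on which
$Z$ acts by $\lambda_p$.
Its character takes values in $\bbQ(\zeta_{p^a})$, where $p^a$ is the
$p$-part of the exponent of $G$.
As $G$ has an element of order $p^a$, we have
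$[\bbk(\zeta_{p^a}):\bbk]\le\cyc_\bbk(G)$.
Apply Lemma~\ref{lem:rational}(b), extend scalars to $\bbk(\zeta_{p^a})$, and
restrict scalars to $\bbk$.
The result has dimension at most $\cyc_\bbk(G)\,d^{2\kappa_1}$ and is
faithful on the Sylow $p$-subgroup of $Z$.

\smallskip
The sum of the representations from these three parts is faithful on $G$.
Its dimension is at most
$\cyc_\bbk(G)\,(d^3+d^{\kappa_1+2}+1+d^{2\kappa_1+1})$, so we may take
$\kappa_0=2\kappa_1+3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $G\subseteq\Cr_n(\bbk)$ be finite.
Its elements are defined over a finitely generated subfield of $\bbk$, which
embeds in $\bbC$.
Hence $\rdim_\bbC(G)\le c_n(\bbC)$.
Theorems~\ref{thm:cyclic} and~\ref{thm:descent} give
\[
c_n(\bbk)\le10\cdot4^n\,c_n(\bbC)^{\kappa_0}.
\]
By \cite[Theorems~1.4 and~1.5]{DHU} we have $2^n\le c_n(\bbC)<\infty$.
So $c_n(\bbk)$ is finite, and we may take $\kappa=\kappa_0+6$.
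\end{proof}

\begin{rem}
The comparison holds group by group and does not require rationality.
If $G$ acts faithfully on a rationally connected $\bbk$-variety of dimension
$n$, then $\rdim_\bbk(G)\le10\cdot4^n\rdim_\bbC(G)^{\kappa_0}$.
Boundedness of Fano varieties enters only through the finiteness of
$c_n(\bbC)$.
\end{rem}

\appendix
\section{Finite simple groups}
\label{sec:simple}

We keep the notation $\delta$ of \S\ref{sec:fields}.

\begin{lem} \label{lem:simple}
There is an absolute constant $\kappa_1\ge6$ with the following property.
Suppose a non-abelian finite simple group $T$ has a non-trivial irreducible
complex projective representation of dimension $e$ and class $\beta$.
Then, for every prime $p$,
\[
\rdim_\bbQ(\Aut(T))\le e^{\kappa_1}
\qquad\text{and}\qquad
|\Out(T)|\,\delta(T,\beta)\le e^{\kappa_1}.
\]
\end{lem}

\begin{proof}
All implied constants are absolute.
Since $e\ge2$ and $\delta(T,\beta)\le|T|$, we may discard finitely many
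groups $T$.
Let $\widehat T$ be the universal central extension, and let $\psi$ be the
character of $\widehat T$ given by the projective representation.
We use three facts; see \cite{GLS} for the outer automorphism groups and
Schur multipliers.
\begin{enumerate}[label=(\roman*)]
\item The sum of $\chi(1)^{-2}$ over the irreducible characters of a finite
quasisimple group is bounded by an absolute constant
\cite[Theorem~1.1]{LiebeckShalev}.
\item With finitely many exceptions, either $Z(\widehat T)$ has prime power
order (possibly $1$), or $\widehat T$ is $\SL_m(q)$ or $\SU_m(q)$.
\item By the bounds of Landazuri and Seitz \cite{LandazuriSeitz}, we have
$q^r=O(e)$ if $T$ is of Lie type with twisted rank $r$ over $\bbF_q$, and
$q^{m-1}=O(e)$ if $\widehat T$ is $\SL_m(q)$ or $\SU_m(q)$.
\end{enumerate}
The order of $\Out(T)$ is $O(r\log q)$ for groups of Lie type and is bounded
otherwise.
So (iii) gives $|\Out(T)|\le e^{O(1)}$.
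By (i), an irreducible character $\chi$ of $\widehat T$ has $O(\chi(1)^2)$
Galois conjugates.
The representation attached to $\chi$ by Lemma~\ref{lem:rational}(a), over
any subfield of $\bbC$, therefore has dimension $O(\chi(1)^4)$.

Apply this over $\bbQ$ to a non-trivial constituent of $\psi\overline\psi$.
We get a faithful rational representation of $T$ of dimension $e^{O(1)}$.
The induced representation of $\Aut(T)$ is faithful, because $T$ is the only
minimal normal subgroup.
This proves the first inequality.

For the second, it suffices to find an irreducible character of $\widehat T$
of degree $e^{O(1)}$ whose central character is the $p$-part of that of
$\psi$.
Indeed, its conjugates over $\bbQ(\mu_{p^\infty})$ all have this central
character.
If $Z(\widehat T)$ has prime power order, then either $\psi$ or the trivial
character will do.
Otherwise $\widehat T$ is $\SL_m(q)$ or $\SU_m(q)$.
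Its centre acts freely on the nonzero vectors of the natural module, so every
central character occurs in the corresponding permutation representation.
This representation has dimension less than $q^{2m}$, which is $O(e^4)$
by (iii).
\end{proof}

\end{document}
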